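# Upper limit on $m_h$ in the MSSM and M-SUGRA for hierarchical superpartner masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper limit on the lightest CP-even Higgs boson mass, $m_h$, for fixed $m_t$, $\tan\beta$ and $M_{\rm SUSY}$ is usually computed with degenerate stops at maximal mixing. We show that beyond one loop this is not an upper limit. It is exceeded if one stop and the gluino are much lighter than $M_{\rm SUSY}$ and $X_t\approx M_{\rm SUSY}$. We determine the largest possible two-loop leading logarithm over all superpartner spectra, with and without flavour violation, including the top Yukawa terms. For the leading QCD logarithms we derive closed-form bounds on the true maximum to all orders, and its exact three-loop coefficient in the flavour-conserving case. We estimate that the usual limit is exceeded for mass ratios above $10^3$–$10^4$, by one to several GeV. The extremal flavour-conserving spectrum of the QCD analysis also occurs in the Minimal Supergravity (M-SUGRA) scenario.

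## 1 Introduction

In the MSSM $m_h$ is a prediction, and its largest possible value turns experimental information into constraints on $\tan\beta$ and $M_{\rm SUSY}$. Dedes, Heinemeyer, Teixeira-Dias and Weiglein [1] found $m_h\lesssim129$ GeV for $M_{\rm SUSY}=1$ TeV at two loops. They set the two soft stop masses equal, relying on the numerical finding [2] that this covers unequal masses when $M_{\rm SUSY}$ denotes the larger one.

Effective field theory calculations have since extended the prediction to very large $M_{\rm SUSY}$ [3–5] and to the fourth logarithmic order [6]; see [7] for a review. They lower the limit at 1 TeV to about 123 GeV [4]. The maximum is still evaluated for degenerate stops with $X_t=\sqrt6\,M_{\rm SUSY}$, as in eq. (10) of [3].

In this paper we maximize over spectra with arbitrary hierarchies. A light stop normally lowers $m_h$, because its loop cancels part of the top loop. Its quartic coupling to the Higgs field can, however, be removed by the exchange of a heavy squark. If the gluino is also light, the stop still slows the decrease of the top Yukawa coupling at high scales. This raises $m_h$ by a double logarithm.

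The ingredients are known.

- Espinosa and Navarro [8] computed the two-loop corrections for hierarchical stops with a heavy gluino, for which this gain is absent.
- Carena, Nardini, Quirós and Wagner [9] constructed the effective theory of a light stop and gluino, whose renormalization group (RG) equations we use. They noted that $m_h$ peaks at $A_t\approx1.3\,M_{\rm SUSY}$ in that scenario.
- Brignole [10] analyzed the one-loop effect of stop–scharm trilinear couplings, including the cancellation of the quartic coupling.
- The splitting of gaugino and gauge couplings was studied in [11], RG equations for hierarchical spectra in [12], and a light second Higgs doublet in [13].

To our knowledge, the failure of the maximal-mixing limit and the bounds that replace it are new.

## 2 The upper bound on $m_h$ in the MSSM at two loops

Let all superpartners and the second Higgs doublet have masses between $m$ and $M\equiv M_{\rm SUSY}$, with $v=174\ {\rm GeV}\ll m\ll M$. We consider two classes of spectra:

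- **Class I:** flavour is conserved and $M$ is the heavier soft stop mass, as in [1].
- **Class II:** the soft terms have arbitrary flavour structure and phases.

Each trilinear coupling is at most of the order of the heaviest field it involves, so that matching corrections contain no large logarithms. We keep the strong coupling $g$ and the top Yukawa coupling $y=h_t\sin\beta$. The electroweak gauge couplings are kept only at tree level, and powers of $v/m$ and $m/M$ are dropped.

Below $m$ the theory is the Standard Model (SM), with $V\supset\frac\lambda2|H|^4$. The values $g_0$ and $y_0$ at the scale $m$ are the same for all spectra, and $m_h$ increases with $\lambda(m)$. We therefore maximize the quantity $F$ in

$$\lambda(m)=\lambda_{\rm tree}+6\kappa y_0^4F,\qquad \kappa=\frac1{16\pi^2}. \tag{1}$$

It contributes $12\kappa y_0^4v^2F$ to $m_h^2$. We write

$$L=\ln\frac{M^2}{m^2},\qquad t=\ln\frac Qm,\qquad a=\kappa g_0^2,\qquad s=at,\qquad \sigma=\frac{aL}2 .$$

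A particle is called active at the scale $Q$ if it is lighter than $Q$.

### 2.1 The largest leading logarithm

Let $F_0$ be the value of $F$ when all new particles have mass $M$. For the one- and two-loop leading logarithms we find

$$F\le F_0+\kappa E_{\max}L^2, \tag{2}$$

$$E^{\rm I}_{\max}=\tfrac43g^2+h_t^2\left(1+\tfrac32\cos^2\beta\right),\qquad E^{\rm II}_{\max}=\tfrac83g^2+\tfrac32h_t^2\left(1+\cos^2\beta\right). \tag{3}$$

Both coefficients are attained.

To derive this, evaluate the quartic potential $V_4$ on the running background of the light Higgs field. In each effective theory it obeys

$$\frac{dV_4}{dt}=\kappa\left[\tfrac12{\rm Tr}(V_4'')^2-6m_t^4\right],$$

where $m_t(t)$ is the running top mass and the trace is over active real scalars. Without electroweak gauge couplings $V_4$ vanishes at $M$. It has no tree-level thresholds, since sfermions couple in pairs and exchange of the heavy doublet starts at dimension six. Hence

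$$F=\frac{2}{y_0^4v^4}\int_0^{L/2}dt\left[m_t^4-\tfrac1{12}{\rm Tr}(V_4'')^2\right]. \tag{4}$$

The scalar term is never positive. A stop with coupling $\gamma|H|^2|\tilde t|^2$ contributes $-\gamma^2v^4/2$ to the bracket.

The top mass runs as $d\ln m_t/dt=\kappa(-8g^2+\frac32y^2+E)$. The additional self-energy diagrams give, at lowest order,

$$E=\tfrac43g^2\theta_{\tilde g}(p_L+p_R)+h_t^2\theta_{\tilde H}\left(p_L+\tfrac12p_R\right)+\tfrac32h_t^2\cos^2\!\beta\;\theta_A . \tag{5}$$

Here $\theta_{\tilde g},\theta_{\tilde H},\theta_A$ equal 1 if the gluino, the higgsinos or the second doublet are active, and 0 otherwise. The numbers $p_{L,R}\in[0,1]$ are the squared projections of the superpartners of $t_{L,R}$ onto the active squarks. With everything active, (5) reproduces the MSSM result $d\ln m_t/dt=\kappa(3h_t^2-\frac{16}3g^2)$.

In class I, $p_L+p_R\le1$ below $M$. Thus $E\le E_{\max}$ in both classes, and $m_t^4$ exceeds its SM value by a fraction of at most $4\kappa E_{\max}t$. Inserting this in (4) gives (2).

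For equality, take the gluino, the higgsinos and the second doublet at $m$.

- In class I, put the left-handed stop doublet at $m$. Exchange of the heavy stop gives $\gamma(M)=y^2(1-x)$ with $x=|X_t|^2/M^2$. Choose $x=1$.
- In class II, put both stops at $m$ and both scharms at $M$. Take $X_t\lesssim m$ and both stop–scharm trilinear couplings equal to $yM$. Scharm exchange then cancels both Higgs–stop quartic couplings.

In each case $E=E_{\max}$ throughout. Running regenerates $V_4''$ only at order $\kappa L$, so the scalar term in (4) starts at three loops.

### 2.2 Comparison with maximal mixing

Maximal mixing gives a non-logarithmic contribution, which the double logarithm has to overcome. We therefore work out one example at $O(\alpha_t\alpha_s)$, including the single logarithm. Let $\tilde t_R$ and the gluino have mass $m$, let all other new particles have mass $M$, and set $x=L/(L-2)$. Compared with degenerate stops at maximal mixing,

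$$F_{\rm hier}-F_{\rm deg}=-2+\frac2{L-2}+a\left(\frac43L^2+\frac{112}3L\right)+O(a), \tag{6}$$

where the remainder stays bounded at large $L$. The difference is positive for $aL^2\gg1\gg aL$, a regime in which higher orders are suppressed by $aL$. **Equal stop masses therefore do not give the upper limit on $m_h$.**

At one loop, the limit $m\ll M$ of eq. (10) of [4] is

$$F=L-\tfrac12L(1-x)^2+x^2. \tag{7}$$

The term $x^2$ is the matching correction at $M$ (eq. (12) of [8]). The maximum of (7) lies at $x=L/(L-2)$ and equals $L+L/(L-2)$. For $L>3$ this is below the degenerate value $L+3$, in line with [1].

At two loops we need the $y^4$ terms of the two-loop beta function of $\lambda$. Let $G$ be the gluino–quark–squark coupling and $\ell=\ln(m_t^2/Q^2)$. For a massless gluino and stop, the effective potential (eq. (28) of [4] for the second term) contains

$$-3\kappa m_t^4\left(\ell-\tfrac32\right)+8\kappa^2G^2m_t^4\left(-\tfrac12\ell^2+2\ell+{\rm const}\right).$$

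Using $d\ln m_t/dt\supset\frac43\kappa G^2$, its $t$ derivative at order $G^2$ is

$$\kappa^2G^2m_t^4\left[-16(\ell-1)+16(\ell-2)\right]=-16\kappa^2G^2m_t^4 .$$

This must be cancelled by the running of $\lambda$. Together with the SM term,

$$d\lambda/dt\supset\kappa^2y^4\left(-64g^2+32G^2\right). \tag{8}$$

Two-loop terms containing $\gamma$ contribute only $O(a)$ to $F$, because $1-x=O(1/L)$. The gluino–stop correction to the matching of $y$ at $Q=m$ vanishes for equal masses.

With $\rho=\gamma/y^2$, and $\langle\cdot\rangle$ the average over $0\le s\le\sigma$, we obtain

$$F_{\rm hier}=L\left\langle\frac{y^4}{y_0^4}\left(1-\frac{\rho^2}2\right)\right\rangle+x^2\frac{y^4(M)}{y_0^4}+\frac83aL+O(a).$$

To first order $y^4/y_0^4=1-\frac{80}3s$. Eq. (16) below gives $\rho=(1-x)(1+O(\sigma))+\frac{32}3(\sigma-s)$. The cross term in $\rho^2$ contributes $\frac{16}3aL$ and the matching term contributes $-\frac{40}3aL$, so that

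$$F_{\rm hier}=L+\frac L{L-2}-a\left(\frac{20}3L^2+\frac{16}3L\right)+O(a).$$

For degenerate stops $y^4/y_0^4=1-32s$, the matching correction is $3y^4(M)/y_0^4$, and only the first term of (8) is present. This gives

$$F_{\rm deg}=L+3-a\left(8L^2+\frac{128}3L\right)+O(a),$$

in agreement with [14]. The difference is (6).

## 3 The upper bound on $m_h$ with resummed logarithms

For large hierarchies $aL$ is not small. We now sum the leading logarithms of order $\alpha_t\alpha_s^n$ for all $n$. In this approximation $F=L\Phi(\sigma)$. Degenerate stops give at most

$$S(\sigma)=\frac{1-(1+14\sigma)^{-9/7}}{18\sigma}=1-16\sigma+\frac{736}3\sigma^2+\dots, \tag{9}$$

which is the average of the SM solution $y^4/y_0^4=(1+14s)^{-16/7}$.

Let $\Phi_{\rm I}$ and $\Phi_{\rm II}$ be the suprema of $\Phi$ over the two classes. Define

$$P(\sigma,z)=\frac{3\left[1-\left(1+\frac{29}3\sigma\right)^{-(67-16z)/29}\right]}{(67-16z)\,\sigma},\qquad {\cal R}(u)=\frac{49}{27+22e^{-49u/3}} .$$

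For $0<\sigma\le1/5$, which covers $M/m$ up to about $10^{13}$, we find

$$(1-\epsilon)\,P(\sigma,\bar r)\le\Phi_{\rm I}\le P(\sigma,R),\qquad \Phi_{\rm II}\le P(\sigma,2R). \tag{10}$$

The parameters are

$$R={\cal R}\!\left(\tfrac16\ln(1+6\sigma)\right),\qquad \Theta=\tfrac3{29}\ln\left(1+\tfrac{29}3\sigma\right),\qquad r_0={\cal R}(\Theta),$$

$$\bar r=\frac{49}{27}-\frac{\ln r_0}{9\Theta},\qquad \epsilon=\frac{512\,\Theta^2r_0^2}{9\pi^2}.$$

Through three loops the maximum in class I is exactly

$$\Phi_{\rm I}=1-\frac{40}3\sigma+\frac{1528}9\sigma^2+O(\sigma^3). \tag{11}$$

### 3.1 RG equations for an arbitrary spectrum

Let $n\le12$ be the number of active squark colour triplets. It is non-decreasing in $s$. When the gluino is active,

$$\frac{d\ln G}{dt}=\kappa\left[\left(\frac43+\frac83+\frac n2\right)G^2-13g^2\right],\qquad G(M)=g(M). \tag{12}$$

The three Yukawa terms are the anomalous dimensions of the quark, the squark and the gluino. For $n=1$ this agrees with [9], and for $n=12$ it preserves $G=g$.

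A single $G$ suffices even with flavour violation. The coupling matrix $\cal G$ between quarks and active squarks starts with ${\cal G}{\cal G}^\dagger=g^2\mathbf 1$ on the squark space. Its RG equation consists of ${\cal G}{\cal G}^\dagger{\cal G}$ and flavour-blind multiples of $\cal G$. Hence ${\cal G}{\cal G}^\dagger=G^2\mathbf 1$ is preserved by the running, and also by the removal of a squark.

With $w=g_0^2/g^2$, $r=G^2/g^2$ and $d\tau=ds/w$, the equations are

$$\frac{dw}{ds}=14-4\theta_{\tilde g}-\frac n3,\qquad \frac{d\ln y^4}{d\tau}=-32+\frac{16}3\theta_{\tilde g}(p_L+p_R)\,r, \tag{13}$$

$$\frac{dr}{d\tau}=r\left[(8+n)r-16-\frac n3\right],\qquad r=1\ \text{ at } s=\sigma. \tag{14}$$

### 3.2 Upper bounds

Follow (14) downwards, with $u=\int_s^\sigma ds'/w$. At $r=1$ we have $dr/du=8-2n/3\ge0$, so $r\ge1$. For $r\ge1$, $dr/du$ decreases with $n$. Wherever $n\ge1$, $r$ is therefore at most the solution for $n=1$, which is ${\cal R}(u)$. Since $dw/ds\ge6$, we have $u\le\frac16\ln(1+6\sigma)$ and thus $r\le R$.

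Set $p=1$ in class I and $p=2$ in class II, and let

$$B=\tfrac{29}3,\qquad c=32-\tfrac{16}3pR>0 .$$

Let $s_1$ be the point above which the gluino and at least one squark are active. Below $s_1$, $d\ln y^4/d\tau=-32$ and $dw/ds\le14$. Above $s_1$, $d\ln y^4/d\tau\le-c$ and $dw/ds\le B$. For $s\ge s_1$ it follows that

$$-\ln\frac{y^4(s)}{y_0^4}\ge J=\frac{16}7\ln w_1+\frac cB\ln\frac{w_2}{w_1},$$

where $w_1=1+14s_1$ and $w_2=w_1+B(s-s_1)$. For $s<s_1$ the same holds with $s_1$ replaced by $s$.

A heavier gluino has two competing effects: it removes the gain in (13), but it also lowers $g$. The balance is given by

$$w_1\frac{\partial J}{\partial s_1}=32-c-c\,(14-B)\frac{s-s_1}{w_2}.$$

Because $(s-s_1)/w_2\le\sigma/(1+B\sigma)$, this is non-negative whenever

$$\frac{pR}{6-pR}\ge\frac{13\sigma}{3+29\sigma}. \tag{15}$$

For $\sigma\le1/12$, (15) follows from $pR\ge1$. For $1/12\le\sigma\le1/5$ one has $R>1.42$, so the left side exceeds $0.31$, while the right side is at most $13/44$.

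Hence $J$ is smallest at $s_1=0$, and $y^4(s)/y_0^4\le(1+Bs)^{-c/B}$. The average of this function is $P(\sigma,pR)$. Dropping the scalar term in (4) proves both upper bounds in (10).

### 3.3 Lower bound

Take the spectrum of Section 2.2, with $x$ free. Then $w=1+Bs$, $0\le\tau\le\Theta$ and $r={\cal R}(\Theta-\tau)$. Write the stop self-coupling as $\frac16kg^2|\tilde t_R|^4$, with $k=1$ at $M$. The RG equations of [8, 9] become

$$\frac{d\rho}{d\tau}=-\frac{32}3r+\left[8+\frac83(r+k)\right]\rho, \tag{16}$$

$$\frac{dk}{d\tau}=N(k,r)=13-\frac{88}3r^2+\frac{14}3k^2+\left(\frac{32}3r-\frac{19}3\right)k . \tag{17}$$

The coefficient of $k\rho$ is taken from eq. (22) of [8]. It also follows directly from ${\rm Tr}(V_4'')^2$.

We first show that $k$, like $r$, decreases with $\tau$. At $M$, $N=-22/3$. As long as $N\le0$ on the way down, $k\ge1$, and (17) then implies $k<3r$. At a first zero of $N$ we would have

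$$\frac{dN}{du}=\frac{32k-176r}3\,\frac{dr}{du}<0 .$$

This is impossible for a function that reaches zero from below, so $N<0$ throughout.

Put $W=wy^4/y_0^4$ and $\varphi=\sqrt W\rho$. Then (4) and (16) read

$$\sigma\Phi=\int_0^\Theta\left(W-\tfrac12\varphi^2\right)d\tau,\qquad \varphi'-b\varphi=-f,$$

with $f=\frac{32}3r\sqrt W$ and $b=-\frac{19}6+\frac{16}3r+\frac83k$. In particular $b'\le0$.

We choose the solution $\varphi=\psi'+b\psi$, where $\psi$ solves

$$-\psi''+(b^2-b')\psi=f,\qquad \psi(0)=\psi(\Theta)=0 .$$

The operator is positive, so $\psi$ exists, and $\psi\ge0$ by the maximum principle. Thus $\rho(\Theta)\le0$, which corresponds to an admissible value $x\ge1$.

Integration by parts and Wirtinger's inequality give, in the $L^2$ norm,

$$\|\varphi\|^2=\int f\psi\,d\tau,\qquad \|\varphi\|^2=\int\left[\psi'^2+(b^2-b')\psi^2\right]d\tau\ge\frac{\pi^2}{\Theta^2}\|\psi\|^2 .$$

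By the Cauchy–Schwarz inequality, $\|\varphi\|\le\Theta\|f\|/\pi$. Since $r\le r_0$, this gives $\frac12\|\varphi\|^2\le\epsilon\int W d\tau$.

Finally, integrating (14) shows that $\bar r$ is the mean of $r$ over $[0,\Theta]$. As $r$ decreases, $\int_0^\tau r\,d\tau'\ge\bar r\tau$. Eq. (13) then gives $\int W d\tau\ge\sigma P(\sigma,\bar r)$, which completes the proof of (10).

### 3.4 The three-loop coefficient

In class I, let $s_*$ be the point above which the gluino and a stop are active. At first order, the average of $y^4/y_0^4$ exceeds $S$ by $\frac83(\sigma-s_*)^2/\sigma$. A nonzero $s_*$ thus loses at least $\frac83s_*$, while it changes the second-order terms only by $O(\sigma s_*)$. For small $\sigma$ the optimum is $s_*=0$.

To the required order, (13) and (14) then give

$$w=1+\int_0^s\left(10-\frac n3\right)ds',\qquad r=1+\int_s^\sigma\left(8-\frac{2n}3\right)ds' .$$

The coupling $y$ increases with both $w$ and $r$, so the best choice is $n=1$, with only $\tilde t_R$ light. This yields

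$$\left\langle y^4/y_0^4\right\rangle=1-\tfrac{40}3\sigma+\left(\tfrac{4360}{27}+\tfrac{352}{27}\right)\sigma^2,$$

where $352/27$ comes from $r>1$.

For either stop, $\rho=\rho(\sigma)+\frac{32}3(\sigma-s)$ at leading order. The minimum of $\frac12\langle\rho^2\rangle$ is $\frac{128}{27}\sigma^2$, reached when $\rho$ vanishes at $s=\sigma/2$. Subtracting it gives (11).

## 4 The size of the effect and the reach in $\tan\beta$

Table 1 evaluates the closed formulas (9) and (10). To convert to masses we use $a=1/150$ and $y_0=0.82$, appropriate for $m\approx2$ TeV, and $\delta m_h=\delta m_h^2/(250\ {\rm GeV})$.

The gain is the class I excess $L(\Phi_{\rm I}-S)$. It has to be compared with the loss in the one-loop matching correction. For the spectrum of Section 3.3, this loss is at most $2(1+14\sigma)^{-16/7}$ in the same units.

**Table 1.** Bounds on the maximal leading-logarithmic correction, and the corresponding shifts of $m_h$ relative to maximal mixing.

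| $\sigma$ | $M/m$ | $S$ | $\Phi_{\rm I}$ | $\Phi_{\rm II}$ at most | Gain (GeV) | Loss at most (GeV) |
|---|---|---|---|---|---|---|
| 0.025 | 43 | 0.711 | 0.745–0.752 | 0.803 | 1.1–1.3 | 4.2 |
| 0.050 | $1.8\times10^3$ | 0.549 | 0.587–0.606 | 0.689 | 2.4–3.5 | 2.5 |
| 0.075 | $7.7\times10^4$ | 0.446 | 0.479–0.509 | 0.615 | 3.0–5.9 | 1.6 |
| 0.100 | $3.3\times10^6$ | 0.375 | 0.399–0.440 | 0.561 | 3.0–8.1 | 1.1 |

The gain overtakes the loss at $M/m\sim10^3$–$10^4$. At such scales the measured Higgs mass selects small $\tan\beta$ [3, 4]. In our approximation, an excess $\delta m_h^2$ lowers the smallest allowed value of $\cos^22\beta$ by $\delta m_h^2/M_Z^2$. An excluded interval around $\tan\beta=1$ derived from maximal mixing is then too wide, and (10) limits how much it can shrink.

The following points delimit these results.

- The inequalities (10) are exact within the stated logarithmic approximation. The entries in GeV are estimates. They omit the remaining subleading QCD logarithms, higher orders in the top Yukawa coupling, and electroweak loops.
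- The published limits for $M_{\rm SUSY}$ of a few TeV are not changed, since no large hierarchy is available there.
- The light masses are fine-tuned. We impose no naturalness, flavour or vacuum-lifetime constraints. Such constraints can only lower the maximum, so the upper bounds remain valid.
- The violation does not require a negative Higgs–stop coupling. The choice $x=1$ gives the same double logarithm as in (6), and by (16) it keeps $\gamma\ge0$ at all scales.

## 5 Hierarchical stops in the M-SUGRA scenario

The spectrum of Section 2.2, with $x=1$, can be reached from universal boundary conditions. Take $M_{1/2}\ll M_0$, and define

$$\eta=1-\exp\left(-12\kappa\int h_t^2\,d\ln Q\right),$$

with the integral running from $M$ to the GUT scale. Neglecting gaugino masses and the other Yukawa couplings, the standard one-loop solution [15] is

$$M_{\tilde t_R}^2=M_0^2-D,\quad M_{\tilde t_L}^2=M_0^2-\tfrac12D,\quad m_{H_u}^2=M_0^2-\tfrac32D,\quad m_{H_d}^2=M_0^2,$$

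$$A_t=(1-\eta)A_0,\qquad D=\eta M_0^2+\tfrac13\eta(1-\eta)A_0^2 .$$

The right-handed stop is light for $A_0^2\simeq3M_0^2/\eta$, and then $M^2=M_0^2/2$. Radiative electroweak symmetry breaking fixes

$$\mu^2=M^2\,\frac{2+\tan^2\beta}{\tan^2\beta-1}.$$

With $X_t=A_t-\mu\cot\beta$ and $A_0,\mu>0$ we obtain

$$\frac{X_t}M=\frac{\sqrt6\,(1-\eta)}{\sqrt\eta}-\sqrt{\frac{2+\tan^2\beta}{\tan^2\beta\,(\tan^2\beta-1)}} . \tag{18}$$

At large $\tan\beta$ this exceeds 1 if $\eta<2/3$. For $M\ge10^6$ GeV that condition holds if $h_t^2\le0.6$ up to the GUT scale. As $\tan\beta$ is lowered, $\eta$ grows, and (18) becomes negative before either $\eta$ or $\tan\beta$ reaches 1. By continuity there is a value of $\tan\beta$ with $X_t=M$. For example, $\eta=1/2$ gives $\tan\beta\approx2$.

The other new scalars and the higgsinos have masses of order $M$, and $M_{1/2}$ can be chosen to put the gluino at $m$. At this value of $\tan\beta$, M-SUGRA therefore attains the class I double logarithm $\frac43aL^2$. We have not imposed a condition on the lightest superpartner.

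## 6 Conclusions

We have analyzed the upper limit on $m_h$ for superpartner spectra with arbitrary hierarchies. Degenerate stops at maximal mixing do not give this limit beyond one loop. A light stop and a light gluino with $X_t\approx M_{\rm SUSY}$ give a larger Higgs mass once the hierarchy is large, and this spectrum occurs in M-SUGRA.

The largest two-loop leading logarithm is given by (2) and (3). Its QCD part doubles when flavour violation is allowed. To all orders in the leading QCD logarithms the maximum obeys the bounds (10), and in the flavour-conserving case it is given through three loops by (11). A precise value in GeV would require a full next-to-leading-logarithmic calculation with electroweak corrections, which we have not carried out.
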